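# A VCG Principle for Value Maximizers, with Constant-Factor Truthful Auctions for Autobidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** A value maximizer seeks the most valuable allocation whose price respects her budget and her return-on-spend target. We give a dominant-strategy, prior-free auction that earns a constant fraction of the first-best revenue from additive value maximizers whose valuations, budgets and targets are all private. Previous constant-factor auctions required public valuations or a large-market assumption. The starting point is an analogue of VCG in which a bidder pays for her externality by receiving less of her allocation. Using lotteries, the same idea gives two results for bidders without budgets: a 12-approximation for subadditive combinatorial auctions, and an O(log log n)-approximation for n bidders with arbitrary valuations whenever bidders can be excluded.

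## 1. Introduction

Wilkens, Cavallo, Niazadeh and Taggart [1] proposed a theory of mechanism design for *value maximizers*, who treat money as a constraint. This has become the standard model of automated bidding in advertising.

The basic design question is how much welfare and revenue a truthful mechanism can obtain when valuations are private and multi-dimensional. VCG is not truthful here, because a bidder will spend her surplus from one good on other goods that she should lose. Maximizing welfare and charging bids also fails, because a bidder will hide her second choices.

The benchmark OPT is the *first-best revenue*: what a seller who knew all private information could collect. It equals the optimal liquid welfare.

### Previous results

- **Arbitrary valuations.** The greedy mechanism of [1] is an n-approximation, and no mechanism in its transformed greedy family does better. Fadaei and Bichler [2] proved that n is the best deterministic ratio for revenue, even in multi-unit auctions. They gave a randomized polynomial-time O(√m)-approximation for m items.
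- **Private valuations, budgets and targets.** Lu, Xu and Zhang [3] obtained constant ratios for one divisible good and for unit-demand bidders. For additive bidders, the standard autobidding model, their constant ratio needs a large-market assumption on the budgets. Without it, they obtained O(√n) when valuations and budgets are public. The fully private additive case was left open.
- **Public valuations or priors.** Liu, Shen and Wang [4] obtained ratio 2 for additive bidders with public valuations and private budgets and targets. With a known prior and no budgets, posted prices give a 4-approximation to welfare for XOS valuations [5].

### New results

All our mechanisms are prior-free and exactly truthful, including at ties. Section 2 gives the definitions.

**Theorem 1.** For divisible goods and additive bidders whose valuations, budgets and return-on-spend targets are all private, there is a truthful mechanism with expected revenue at least OPT/77 on every instance.

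This settles the fully private additive case of [3] for divisible goods. The theorem also covers any collection of sponsored-search position auctions, with each advertiser's constraints shared across them.

**Theorem 2.** For indivisible items and subadditive bidders without budgets, there is a truthful mechanism using lotteries with expected revenue at least OPT/12 on every instance.

**Theorem 3.** Consider any finite outcome set from which bidders can be excluded, with arbitrary nonnegative valuations. Suppose that budgets are absent or cannot be overstated. There is a truthful mechanism using lotteries whose expected revenue on every instance is at least
$$\frac{\mathrm{OPT}}{72\,\ln(2\lceil\log_2 n\rceil+10)}.$$

Theorem 3 applies to every combinatorial auction, with any complementarities. There, lotteries reduce the deterministic ratio n to O(log log n). Revenue never exceeds liquid welfare, so all three bounds also hold for welfare.

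### Ideas used from earlier work

Charging a VCG externality by withholding goods is the idea behind the partial allocation mechanism of Cole, Gkatzelis and Goel [6], which uses no money. It is related to money burning [7, 8]. The concave program in Section 4 is the Eisenberg–Gale-type program for first-price pacing equilibria [9, 4], and Lemma 6 is a price monotonicity statement of the kind proved in [9]. Setting prices from a random sample is standard and is used in [2, 3]. The only non-textbook theorem we invoke is Feige's integrality gap bound [10], in Section 5.

## 2. Model and a reduction

Bidder i has a valuation $v_i$, a budget $B_i\in(0,\infty]$ and a target $\tau_i>0$. An outcome that gives her value $z$ for payment $t$ is *acceptable* if $t\le B_i$ and $\tau_i t\le z$. She prefers acceptable outcomes to unacceptable ones. Among acceptable outcomes she prefers higher value, and at equal value she prefers a lower payment.

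Replacing $(v_i,\tau_i)$ by $(v_i/\tau_i,1)$ does not change her preferences. We therefore take $\tau_i=1$. A type is then a pair $(v_i,B_i)$, and acceptability means $t\le\min(B_i,z)$. With $B_i=\infty$ this is the simple value maximizer of [1].

We call $\min(B_i,z_i)$ the *liquid value* of a bidder who receives value $z_i$. The sum of liquid values is the *liquid welfare*, and OPT is its maximum over all allocations.

We consider three environments.

- **Additive.** There are m divisible goods with supplies $s_j\ge1$. An allocation has $x_{ij}\in[0,1]$ and $\sum_i x_{ij}\le s_j$. Bidder i's value is $v_i\cdot x_i$, with $v_i\in\mathbb R_+^m$. The model of [3] is the case $s_j=1$.
- **General.** There is a finite outcome set O, and $v_i\in\mathbb R_+^O$. The seller chooses a lottery x over O and serves each bidder i with some probability $g_i$. Bidder i's value is $g_i\,(v_i\cdot x)$.
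- **Subadditive.** This is the special case in which O is the set of allocations of an item set M. Each $v_i$ is a monotone subadditive function of i's bundle, with $v_i(\emptyset)=0$.

In each environment the seller can *scale* one bidder's allocation by a factor in [0,1] without affecting the others.

The additive environment includes position auctions. For a query with click rates $\pi_1\ge\dots\ge\pi_k\ge\pi_{k+1}=0$, create goods $l=1,\dots,k$. Good l has supply l and yields $\pi_l-\pi_{l+1}$ clicks per unit. Slot l corresponds to the goods $l,\dots,k$. Conversely, an allocation gives any r bidders at most the total click rate of the best r slots. By weak majorization, a lottery over slot assignments realizes it.

**Truthfulness.** A mechanism first draws a random seed, independently of the reports. It is *truthful* if, for every seed and all reports of the others, reporting the true type gives an acceptable outcome and no misreport gives a preferred one. When the allocation is itself a lottery, value means expected value over that lottery.

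A mechanism is *value-truthful* if the same holds when the preference for lower payments is ignored. The next lemma shows that it is enough to design value-truthful mechanisms with high liquid welfare.

**Lemma 4.** Suppose a value-truthful mechanism has expected liquid welfare at least $c\cdot\mathrm{OPT}$ on every instance. Then some truthful mechanism has expected revenue at least $0.99\,c\cdot\mathrm{OPT}$. The same holds if budgets cannot be overstated.

*Proof.* Let $\sigma(t)=1-0.01/(1+t)$ and $h(t)=t\sigma(t)$. Both are strictly increasing. Put $\tilde B_i=h^{-1}(B_i)\ge B_i$, with $h^{-1}(\infty)=\infty$, and run the given mechanism on the types $(v_i,\tilde B_i)$. If it gives bidder i reported value $z$, let $\ell=\min(\tilde B_i,z)$. Scale her allocation by $\sigma(\ell)$ and charge her $h(\ell)$.

The outcome is acceptable for a truthful bidder. Raising budgets does not lower OPT, and $h(\ell)\ge0.99\,\ell$, so the revenue bound follows.

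Now let $z,\ell$ refer to the truthful report. Suppose a misreport produces the number $\hat\ell$ and an unscaled allocation of true value $z^*$. If the final outcome is acceptable, then $\hat\ell\le\min(\tilde B_i,z^*)$. The original mechanism charged at most $\hat\ell$ on this report, so its outcome was acceptable to the type $(v_i,\tilde B_i)$. Value-truthfulness gives $z^*\le z$, and hence $\hat\ell\le\ell$. Therefore
$$\sigma(\hat\ell)z^*\le\sigma(\ell)z.$$
If the misreport lowers the payment, then $\hat\ell<\ell\le z$, and this inequality is strict.

The last claim holds because $h^{-1}$ preserves the order of budgets. ∎

Without budgets, the resulting payment equals the bidder's expected reported value. It can be collected by charging her reported value for the realized outcome. Her constraint then holds in every realization of the lottery.

## 3. VCG for value maximizers

Work in the general environment. Before seeing the reports, fix for each bidder a nondecreasing *weight function* $w_i:(0,\infty)\to(0,\infty)$ with $\int_0^1w_i(a)\,da/a<\infty$. Set $w_i(0)=0$ and define
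$$\varphi_i(z)=\int_0^z w_i(\min(a,B_i))\,\frac{da}{a}.$$
This is an increasing bijection of $[0,\infty)$. The externality of a lottery y on the other bidders is
$$p_i(y)=\max_{x}\sum_{k\ne i}\varphi_k(v_k\cdot x)-\sum_{k\ne i}\varphi_k(v_k\cdot y).$$
The function $p_i$ does not depend on i's report.

**Mechanism VCG$_w$.**

1. Choose a lottery x maximizing $\sum_i\varphi_i(v_i\cdot x)$. Let $z_i=v_i\cdot x$.
2. Let $u_i=\varphi_i(z_i)-p_i(x)$ and $U_i=\varphi_i^{-1}(u_i)$.
3. Serve i with probability $g_i=U_i/z_i$, or 0 if $z_i=0$. Charge her $\min(B_i,U_i)$.

By the choice of x,
$$u_i=\max_y\,[\varphi_i(v_i\cdot y)-p_i(y)].\tag{1}$$
The function $p_i$ is nonnegative and vanishes somewhere. Hence $0\le u_i\le\varphi_i(z_i)$, and $g_i\in[0,1]$. A truthful bidder receives value $U_i$ at an acceptable price.

**Proposition 5.** If budgets are absent or cannot be overstated, VCG$_w$ is value-truthful.

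*Proof.* Drop the index i. Let the true type be $(v,B)$. Suppose a report $(\hat v,\hat B)$ with $\hat B\le B$ produces lottery y, service probability g, and an acceptable outcome. We may assume $g>0$. Write $z=v\cdot y$ and $\hat z=\hat v\cdot y$. Steps 2 and 3 give
$$p(y)=\hat\varphi(\hat z)-\hat\varphi(g\hat z)=\int_g^1w(\min(a\hat z,\hat B))\,\frac{da}{a}.$$

Acceptability gives $\min(\hat B,g\hat z)\le gz$. So either $\hat z\le z$ or $\hat B\le gz$. In both cases,
$$\min(a\hat z,\hat B)\le\min(az,B)\qquad\text{for all }a\in[g,1].$$
Since w is nondecreasing, $p(y)\le\varphi(z)-\varphi(gz)$. By (1),
$$\varphi(gz)\le\varphi(z)-p(y)\le u=\varphi(U).$$
The value $gz$ obtained by the misreport is therefore at most the truthful value U. ∎

With $w_i(a)=a$ and no budgets, each bidder receives value equal to her marginal contribution to the optimal welfare. This works well when competition is weak. When competition is strong, a random sample of bidders reveals good prices. The next two sections combine these two cases.

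## 4. Additive bidders with fully private types

Proposition 5 does not cover overstated budgets. We instead offer each bidder a menu that depends only on the other reports. The main work is to show that the bidders' choices can be served simultaneously.

In this section,
$$\varphi_k(z)=\begin{cases}z&z\le B_k,\\ B_k+B_k\ln(z/B_k)&z>B_k.\end{cases}$$
This function is concave, strictly increasing and continuously differentiable. It satisfies $\varphi_k(z)\le z$ and $z\varphi_k'(z)=\min(B_k,z)$.

For a set A of bidders and a supply vector $r\ge0$, let
$$\Phi_A(r)=\max\Big\{\sum_{k\in A}\varphi_k(v_k\cdot x_k):\ x_{kj}\in[0,1],\ \sum_{k\in A}x_{kj}\le r_j\Big\}.$$
This is concave, nondecreasing and Lipschitz in r. The cost to A of giving up a bundle $y\in[0,1]^m$ is
$$c_A(y)=\Phi_A(s)-\Phi_A(s-y).$$

### 4.1 Prices that bound the externality

**Lemma 6.** There is a price vector $q^A\ge0$, depending only on the reports of A, such that $q^A\cdot s\le2\,\mathrm{OPT}$ and
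$$c_A(y)\le q^A\cdot y\qquad\text{for all }y\in[0,\tfrac12]^m.$$

*Proof.* For $0<r\le s$, take an optimum x of $\Phi_A(r)$. Put $z_k=v_k\cdot x_k$, $\alpha_k=\varphi_k'(z_k)$ and $\beta_{kj}=\alpha_kv_{kj}$. By first-order optimality, x maximizes $\sum_{k,j}\beta_{kj}x_{kj}$ over the same feasible set.

Let $q_j(r)$ be the $(\lfloor r_j\rfloor+1)$-th largest of the numbers $\beta_{kj}$, $k\in A$, or 0 if there are too few. Then:

- $\beta_{kj}>q_j$ implies $x_{kj}=1$;
- $\beta_{kj}<q_j$ implies $x_{kj}=0$;
- $q_j>0$ implies that good j is fully allocated.

These are the KKT conditions, so $q(r)$ is a supergradient of $\Phi_A$ at r. They also give
$$q(r)\cdot r\le\sum_k\alpha_kz_k=\sum_k\min(B_k,z_k)\le\mathrm{OPT}.\tag{2}$$

We claim that $\bar r\ge r$ implies $q(\bar r)\le q(r)$. Use bars for the quantities at $\bar r$. By the definition of q, it suffices to show that $C=\{k:\bar\alpha_k>\alpha_k\}$ is empty. By concavity, $\bar z_k<z_k$ for each $k\in C$. We show that for each good j,
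$$D_j:=\sum_{k\in C}\bar\beta_{kj}(\bar x_{kj}-x_{kj})\ge0.$$

*Case $\bar q_j\le q_j$.* Any $k\in C$ with $v_{kj}x_{kj}>0$ has $\bar\beta_{kj}>\beta_{kj}\ge q_j\ge\bar q_j$, so $\bar x_{kj}=1$. Every term of $D_j$ is thus nonnegative.

*Case $\bar q_j>q_j$.* Any $k\notin C$ with $\bar x_{kj}>0$ has $\beta_{kj}\ge\bar\beta_{kj}\ge\bar q_j>q_j$, so $x_{kj}=1$. Thus nobody outside C gains any of good j. The good is fully allocated in $\bar x$, so $\sum_{k\in C}(\bar x_{kj}-x_{kj})\ge0$. Also $(\bar\beta_{kj}-\bar q_j)(\bar x_{kj}-x_{kj})\ge0$ for each k. Hence $D_j\ge0$.

Summing over j gives $\sum_{k\in C}\bar\alpha_k(\bar z_k-z_k)\ge0$, which forces $C=\emptyset$.

Set $q^A=q(s/2)$. By (2), $q^A\cdot s\le2\,\mathrm{OPT}$. For $y\in[0,\frac12]^m$ we have $s-y\ge s/2$, so
$$c_A(y)\le q(s-y)\cdot y\le q^A\cdot y.\qquad∎$$

### 4.2 The exponential menu

**Mechanism E(A).** Bidders outside A get nothing and pay nothing. A bidder $i\in A$ may take nothing for free, or choose any $t>0$ and $y\in[0,1]^m$ and
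$$\text{pay }t,\qquad\text{receive }e^{-c_{A\setminus i}(y)/t}\,y.$$

Define
$$V_i(t)=\max_y\ e^{-c_{A\setminus i}(y)/t}\,v_i\cdot y.$$
This function is continuous, nondecreasing and bounded on $(0,\infty)$. Let $t_i$ be the largest $t>0$ with $t\le\min(B_i,V_i(t))$, and let $t_i=0$ if there is none.

Every acceptable option has payment at most $t_i$. If $t_i=0$, bidder i gets nothing. Otherwise, paying $t_i$ and choosing any y that attains $V_i(t_i)$ is a most valuable acceptable option. The mechanism makes such a choice for her. Her menu does not depend on her report, so E(A) is value-truthful provided the choices are jointly feasible.

Call an allocation *non-wasteful* if $x_{kj}=0$ whenever $v_{kj}=0$.

**Lemma 7.** Let x be a non-wasteful optimum of $\Phi_A(s)$. For every $i\in A$ with $t_i>0$, some bundle $y_i\le x_i$ attains $V_i(t_i)$. Hence all the choices can be served simultaneously.

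*Proof.* Write $t=t_i$, $c=c_{A\setminus i}$ and $z_k=v_k\cdot x_k$.

**Step 1: $t\le z_i$.** Let b be a bundle attaining $V_i(t)\ge t$. Then $v_i\cdot b\ge t$. Since $t\le B_i$, we have $\varphi_i(t)=t$ and $\varphi_i'(a)\ge t/a$ for $a\ge t$. Therefore
$$c(b)\le t\ln\frac{v_i\cdot b}{t}\le\varphi_i(v_i\cdot b)-t.$$
The bundle $x_i$ maximizes $\varphi_i(v_i\cdot b)-c(b)$ over all bundles b, because x is optimal. So
$$t\le\varphi_i(z_i)-c(x_i)\le z_i.$$
Together with $t\le B_i$, this gives
$$t/z_i\le\varphi_i'(z_i).\tag{3}$$

**Step 2: an exchange argument.** Over allocations y to A, maximize
$$F(y)=t\ln(v_i\cdot y_i)+\sum_{k\in A\setminus i}\varphi_k(v_k\cdot y_k).$$
In any maximizer, $y_i$ maximizes $t\ln(v_i\cdot y_i)-c(y_i)$, so it attains $V_i(t)$. The non-wasteful maximizers form a nonempty compact set. Choose one, y, that minimizes $\|y-x\|_1$. We show that $y_i\le x_i$.

Both objectives are strictly increasing in each bidder's value. So x and y both allocate exactly $\min(s_j,|\{k\in A:v_{kj}>0\}|)$ units of good j.

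Draw an arc $k\to l$, labelled j, whenever $y_{kj}<x_{kj}$ and $y_{lj}>x_{lj}$. Both endpoints value j positively. A bidder who has more of some good in y than in x has an incoming arc. A bidder who has less of some good has an outgoing arc.

Let d be any nonzero sum of positive transfers along arcs, each in the good that labels its arc. For small $\varepsilon>0$, both $x+\varepsilon d$ and $y-\varepsilon d$ are feasible and non-wasteful. Moreover, $y-\varepsilon d$ is strictly closer to x than y is. So it is impossible that $F(y-\varepsilon d)\ge F(y)$.

*There is no directed cycle.* Around a simple cycle, choose the transfer amounts one after another so that every bidder but one keeps her value. The remaining bidder cannot gain from d, since x is optimal. So she does not lose from $-d$, and $F(y-\varepsilon d)\ge F(y)$. This is impossible.

*Bidder i has no incoming arc.* Otherwise, extend that arc to a maximal path. It starts at a bidder $k\ne i$ with no incoming arc and ends at a bidder l with no outgoing arc, where possibly $l=i$. Hence
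$$v_k\cdot y_k<z_k,\qquad v_l\cdot y_l>z_l.$$
Choose transfers d along the path so that the interior bidders keep their values. Say k loses value $\lambda>0$ and l gains value $\mu>0$. Optimality of x gives
$$\mu\,\varphi_l'(z_l)\le\lambda\,\varphi_k'(z_k).$$
Now move from y to $y-\varepsilon d$. By concavity, k's term in F rises by at least $\varepsilon\lambda\varphi_k'(z_k)$. Likewise, l's term falls by at most $\varepsilon\mu\varphi_l'(z_l)$, using (3) when $l=i$. Again $F(y-\varepsilon d)\ge F(y)$, which is impossible.

Since i has no incoming arc, $y_i\le x_i$. ∎

We need one more property of the menu. For any $y\in[0,1]^m$ with $v_i\cdot y\le B_i$,
$$v_i\cdot y\le e\,\big(t_i+c_{A\setminus i}(y)\big).\tag{4}$$
To see this, put $t=v_i\cdot y/e$. If $t\le c_{A\setminus i}(y)$, we are done. Otherwise the option $(t,y)$ is acceptable, so $t\le t_i$.

### 4.3 Proof of Theorem 1

**Mechanism P(A).** Bidders in A get nothing and pay nothing. Post the unit prices $q^A/8$. In a fixed order, each bidder outside A buys a most valuable acceptable bundle in $[0,1]^m$ from the remaining supply. A bidder's options do not depend on her report, so P(A) is value-truthful.

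**The auction.** Put each bidder in A independently with probability 1/4. Run E(A) with probability 3/7 and P(A) with probability 4/7. Then apply Lemma 4.

Let $L_E$ and $L_P$ be the liquid welfare of E(A) and P(A). For every bidder i, let $t_i$ be her payment in $E(A\cup\{i\})$. This depends only on $A\setminus\{i\}$, so it is independent of the event $i\in A$. Payments are at most liquid values, so
$$\mathbb E\sum_{i\notin A}t_i=3\,\mathbb E\sum_{i\in A}t_i\le3\,\mathbb E L_E.\tag{5}$$

Fix an allocation $x^*$ attaining OPT, scaled down so that $o_i:=v_i\cdot x_i^*\le B_i$. Then $\sum_io_i=\mathrm{OPT}$.

Fix A and write $q=q^A$. Let $T_j$ be the amount of good j sold by P(A). Then $q\cdot T\le8L_P$. Split $x_i^*=a_i+b_i$, where
$$a_{ij}=x^*_{ij}\,T_j/s_j.$$
We have $\sum_ia_i\le T$ and $\sum_ib_i\le s-T$.

Let $i\notin A$, and let $\ell_i$ be her liquid value in P(A). Since $b_{ij}\le1-T_j/s_j\le s_j-T_j$, the bundle $b_i$ was available to her. If its value is at least its price, it was acceptable, because $v_i\cdot b_i\le B_i$. In either case,
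$$v_i\cdot b_i\le\ell_i+q\cdot b_i/8.$$
Applying (4) and Lemma 6 to $y=a_i/2$ gives
$$v_i\cdot a_i\le2e\,t_i+e\,q\cdot a_i.$$
Add these two bounds and sum over $i\notin A$:
$$\begin{aligned}\sum_{i\notin A}o_i&\le L_P+\frac{q\cdot s}{8}+\Big(e-\frac18\Big)q\cdot T+2e\sum_{i\notin A}t_i\\&\le8e\,L_P+\frac{\mathrm{OPT}}4+2e\sum_{i\notin A}t_i.\end{aligned}$$
The left side has expectation $\frac34\mathrm{OPT}$. By (5),
$$\frac{\mathrm{OPT}}2\le8e\,\mathbb EL_P+6e\,\mathbb EL_E=14e\Big(\frac47\mathbb EL_P+\frac37\mathbb EL_E\Big).$$
The expected liquid welfare is therefore at least $\mathrm{OPT}/(28e)$. Since $28e/0.99<77$, Lemma 4 completes the proof. ∎

## 5. Subadditive bidders: proof of Theorem 2

Let $W_A(T)$ be the optimal welfare of the bidders A using only the items $T\subseteq M$. It is subadditive in T, because each bundle can be split between the two item sets. Write $W_A=W_A(M)$ and $W=\mathrm{OPT}$.

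Let $A_\rho$ contain each bidder independently with probability $\rho$, and put $f(\rho)=\mathbb E\,W_{A_\rho}$.

**The first mechanism.** Run VCG$_w$ with $w_i(a)=a$ on the bidders $A=A_\rho$ only. Bidder $i\in A$ receives value $W_A-W_{A\setminus i}$. Differentiating the polynomial f gives
$$f'(\rho)=\sum_i\mathbb E\,[W_{A\cup i}-W_{A\setminus i}].$$
So this mechanism has expected welfare $\rho f'(\rho)$.

**The second mechanism.** For item prices $q\ge0$, write $q(S)=\sum_{j\in S}q_j$ and $d_i(q)=\max_S\,[v_i(S)-q(S)]$. Draw $A=A_{1/4}$ and choose $q\ge0$ minimizing
$$D_A(q)=\frac{q(M)}4+\sum_{i\in A}d_i(q).$$
Bidders in A get nothing. In a fixed order, each bidder in the complement C buys a most valuable acceptable bundle of the remaining items at prices $q/4$. This is value-truthful.

Feige [10] proved that for monotone subadditive valuations, the configuration LP has value at most twice the optimal welfare. By LP duality, there is $q^*\ge0$ with
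$$q^*(M)+\sum_{i=1}^nd_i(q^*)\le2W.$$
Consequently,
$$\mathbb E\,D_A(q)\le\mathbb E\,D_A(q^*)\le W/2.\tag{6}$$

Let T be the set of items sold, and let L be the welfare obtained. Then $q(T)\le4L$. Every $S\subseteq M\setminus T$ was available to each $i\in C$, so she receives value at least $v_i(S)-q(S)/4$. Summing over an optimal allocation of $M\setminus T$ to C gives
$$W_C(M\setminus T)\le L+q(M\setminus T)/4.\tag{7}$$

For the sold items,
$$\begin{aligned}W_C(T)&\le W-W_A(M\setminus T)\\&\le W-W_A+W_A(T)\\&\le W-W_A+q(T)+\sum_{i\in A}d_i(q).\end{aligned}\tag{8}$$
The first line holds because we could give T to C and the rest to A. The second is subadditivity. The third is the definition of $d_i$.

Adding (7) and (8), and using subadditivity of $W_C$,
$$W_C\le L+\tfrac34q(T)+D_A(q)+W-W_A\le4L+D_A(q)+W-W_A.$$
Take expectations and apply (6). Since $f(1)=W$,
$$\frac W2\le4\,\mathbb EL+\big(W-f(\tfrac14)\big)+\big(W-f(\tfrac34)\big)=4\,\mathbb EL+\int_0^1\rho f'(\rho)\,d\nu(\rho),$$
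where
$$d\nu=\big(\mathbf 1[\rho\ge\tfrac14]+\mathbf 1[\rho\ge\tfrac34]\big)\,\frac{d\rho}{\rho}.$$

The measure $\nu$ has mass $\ln(16/3)$. Let $Z=4+\ln(16/3)$. Run the second mechanism with probability $4/Z$. Otherwise, run the first with $\rho$ drawn from $\nu$, normalized. The expected welfare is at least $W/(2Z)$. Since $2Z/0.99<12$, Lemma 4 completes the proof. ∎

## 6. Arbitrary valuations: proof of Theorem 3

Now there are no items to price. Linear weight functions would give each bidder her quasilinear surplus, and surplus loses a factor Θ(log n) against welfare in the worst case [7, 8]. We use step functions instead. With widely spaced steps, a bidder who wins by a small margin still receives value comparable to the height of her step.

**The mechanism.** Let $K=2\lceil\log_2n\rceil+10$ and $R=K^2$. Since $K\ge10$,
$$\frac{\ln R}{R-1}\le\frac{\ln2}{K}.\tag{9}$$

Draw $\theta$ uniformly from $[0,1)$. For $a>0$, let $\langle a\rangle$ be the largest point of the grid $\{R^{\theta+j}:j\in\mathbb Z\}$ that is at most a. Set $\langle0\rangle=0$.

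Independently for each bidder, draw $k_i\in\{0,\dots,K\}$ with $\Pr[k_i=k]$ proportional to $2^{-k}$. Run VCG$_w$ with
$$w_i(a)=\langle2^{k_i/K}a\rangle.$$
This is value-truthful by Proposition 5.

Let x be the chosen lottery and $z_i=v_i\cdot x$. Define $\gamma_i=w_i(\min(z_i,B_i))$. Let $x^*$ attain OPT, and put $o_i=\min(B_i,v_i\cdot x^*)$. We keep $\theta$ fixed until Step 3.

**Step 1: the weights are large.** We claim that
$$\sum_i\gamma_i\ge\frac12\sum_i\langle o_i/4\rangle.\tag{10}$$
The lottery $(x+x^*)/2$ gives bidder i value at least $\max(z_i,o_i)/2$. Let $\Delta_i$ be the change in $\varphi_i$ when x is replaced by this lottery.

- If $z_i\le o_i/4$, then $\Delta_i\ge\varphi_i(o_i/2)-\varphi_i(o_i/4)\ge\langle o_i/4\rangle\ln2$.
- Otherwise $\gamma_i\ge\langle o_i/4\rangle$, and $\Delta_i\ge\varphi_i(z_i/2)-\varphi_i(z_i)\ge-\gamma_i\ln2$.

In both cases, $\Delta_i\ge(\langle o_i/4\rangle-2\gamma_i)\ln2$. Optimality of x gives $\sum_i\Delta_i\le0$, which proves (10).

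**Step 2: weight turns into liquid value.** Fix i and the other bidders' draws. Use superscripts for the value of $k_i$. We claim that for $k<K$,
$$\min(B_i,U_i^{k+1})\ge\gamma_i^k/2.\tag{11}$$

Put $\rho=2^{k/K}$ and $\bar\rho=2^{(k+1)/K}\le2$. Write $z=z_i^k$, $\ell=\min(z,B_i)$ and $\gamma=\gamma_i^k=\langle\rho\ell\rangle$. We may assume $\gamma>0$.

The function $p_i$ does not depend on $k_i$. Evaluate (1) for the draw $k+1$ at the lottery $x^k$, and use $u_i^k\ge0$:
$$\begin{aligned}u_i^{k+1}&\ge\varphi_i^{k+1}(z)-\varphi_i^k(z)\\&\ge\int_0^\ell\big(\langle\bar\rho a\rangle-\langle\rho a\rangle\big)\frac{da}a=\int_{\rho\ell}^{\bar\rho\ell}\langle a\rangle\frac{da}a\ge\frac{\gamma\ln2}K.\end{aligned}$$

On the other hand, $\gamma$ is a grid point and $\gamma/\bar\rho\le\ell\le B_i$. Summing over the steps below $\gamma$,
$$\varphi_i^{k+1}(\gamma/\bar\rho)=\int_0^\gamma\langle a\rangle\frac{da}a=\sum_{j\ge1}\gamma R^{-j}\ln R=\frac{\gamma\ln R}{R-1}.$$
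By (9), this is at most $u_i^{k+1}$. So $U_i^{k+1}$ and $B_i$ are both at least $\gamma/\bar\rho\ge\gamma/2$, which proves (11).

**Step 3: averaging.** We have $\Pr[k_i=k+1]=\frac12\Pr[k_i=k]$ for $k<K$, and $\Pr[k_i=K]\le2^{-K}$. Also, $\gamma_i\le2\,\mathrm{OPT}$ always. By (11),
$$\mathbb E\min(B_i,U_i)\ge\tfrac14\big(\mathbb E\gamma_i-2^{1-K}\,\mathrm{OPT}\big).$$
Sum over i, and use (10) and $n\le2^{K/2-5}$. For each $\theta$, the expected liquid welfare is at least
$$\frac18\sum_i\langle o_i/4\rangle-\frac{2^{-K/2}}{64}\,\mathrm{OPT}.$$

For $a>0$, the quantity $\log_R(a/\langle a\rangle)$ is uniform on $[0,1)$. Hence
$$\mathbb E_\theta\langle a\rangle=\frac{a(1-1/R)}{\ln R}\ge\frac{0.99\,a}{2\ln K}.$$
Also $2^{-K/2}\ln K<0.08$ for $K\ge10$. The expected liquid welfare is therefore at least $0.91\,\mathrm{OPT}/(64\ln K)$. Since $64/(0.91\cdot0.99)<72$, Lemma 4 completes the proof. ∎

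**Remark (private hard budgets).** Suppose budgets are finite and must hold in every realization, while return on spend is measured in expectation over the lottery. Then Theorem 3 extends to private budgets by the device of [11]. Collect a payment t by charging the reported budget $\hat B$ with probability $t/\hat B$. Overstating the budget is then unacceptable unless $t=0$, and in that case the bidder is not served.

## 7. Scope and open questions

We have not optimized the constants, and we make no claim about running time. Like VCG, the mechanisms of Theorems 2 and 3 optimize exactly over the outcome space.

Those two theorems assume that bidders rank lotteries by expected value, and Theorem 3 needs the ability to exclude a bidder. The greedy mechanism of [1] needs neither assumption. In all three theorems, a bidder's constraints are imposed separately for each seed.

Three questions remain open:

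1. Can the ratio O(log log n) be made constant?
2. Does Theorem 2 extend to private budgets?
3. Is there a converse to Proposition 5, in the spirit of the Roberts-type theorem asked for in [1]?
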